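\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Reversibility of $\SLE_\kappa(\rho_1;\rho_2)$\\
by cancellation of random conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa \le 4$ and $\rho_1,\rho_2>-2$. A theorem of Miller and Sheffield
states that an $\SLE_\kappa(\rho_1;\rho_2)$ from $x$ to $y$, traversed
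backwards, is an $\SLE_\kappa(\rho_2;\rho_1)$ from $y$ to $x$. We give a short
proof of this theorem for all such weights, including those for which the path
touches both sides of the boundary.

The proof rests on an elementary cancellation lemma, recently used by Xie for one
force point: the law of a random conformal map $f$ can be recovered from the law
of $f\circ g$ when $g$ is independent of $f$ and has a known law. We apply the
lemma once to a pair of disjoint $\SLE$ paths and once to a pair of flow lines of
the Gaussian free field. No resampling argument, conditioning on a null event, or
Markov property of the reversed path is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The Schramm-Loewner evolution $\SLE_\kappa$ \cite{Sch00} is a random path joining
two boundary points $x,y$ of a Jordan domain. It is constructed by growing the
path from $x$, so its definition treats the two endpoints quite differently.
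Zhan \cite{Zha08} proved that, for $\kappa\le4$, its law nevertheless does not
depend on the direction in which it is grown.

The $\SLE_\kappa(\rho_1;\rho_2)$ processes are obtained by placing a force point
on each side of $x$. Dub\'edat conjectured that they are reversible too. He
\cite{Dub09} and Zhan \cite{Zha10} proved this when one weight vanishes and the
path stays off the boundary. The whole conjecture was settled by Miller and
Sheffield \cite{MS16b}. In this article we give a much shorter proof of their
theorem.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem~1.1]{MS16b}}]
\label{thm::main}
Fix $\kappa\in(0,4]$ and $\rho_1,\rho_2>-2$. Let $D$ be a Jordan domain, let
$x,y\in\partial D$ be distinct, and let $\eta$ be an $\SLE_\kappa(\rho_1;\rho_2)$
in $D$ from $x$ to $y$ with force points $x^-,x^+$. Then, modulo
parameterization, the time-reversal of $\eta$ is an $\SLE_\kappa(\rho_2;\rho_1)$
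in $D$ from $y$ to $x$ with force points $y^-,y^+$. Equivalently, the law of the
range of $\eta$ is preserved by the anti-conformal automorphisms of $D$ which
exchange $x$ and $y$.
\end{theorem}

The idea is to learn about a path $\eta$ by drawing a second path in the domain
to its right. The map which uniformizes the right side of the second path is then
a composition $f\circ g$, where $f$ encodes $\eta$ and $g$ is independent of $f$.
Composition acts triangularly on Taylor coefficients, so $g$ can be cancelled:
the law of the second path determines the law of $\eta$. The proof has three
steps.
\begin{enumerate}
\item Suppose that $\rho_1\ge0$ and $\rho_2=0$. We draw an ordinary $\SLE_\kappa$
between two fixed points of the right boundary arc. By conformal restriction,
after a reweighting, its law is the same for $\eta$ as for the reflection of
$\eta$. Cancellation shows that $\eta$ is reversible.
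\item Suppose that $\rho_1>-2$ and $\rho_2\ge2$. We draw an
$\SLE_\kappa(\rho_2-2;0)$ to the right of $\eta$. Its marginal law is
$\SLE_\kappa(\rho_1+\rho_2;0)$. Both of these processes are reversible by the
first step, and cancellation shows that $\eta$ is as well.
\item An $\SLE_\kappa(\rho_1;\rho_2)$ with arbitrary weights arises as the
conditional law of one path given another, in a pair which is reversible by the
second step.
\end{enumerate}

Apart from the basic path properties of $\SLE_\kappa(\rho_1;\rho_2)$, we quote two
results. They are the conformal restriction formula
(Proposition~\ref{prop::restriction}) and the joint law of two flow lines
(Proposition~\ref{prop::pair}). Both concern paths grown in the forward direction
only. We use no result of \cite{MS16b} and we do not assume that ordinary
$\SLE_\kappa$ is reversible.

For $\kappa=4$, flow lines are replaced by level lines. The theory of level lines
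already gives this case of Theorem~\ref{thm::main} directly
\cite[Theorem~1.1.6]{WaWu17}, so the gain from our argument is for $\kappa<4$.

\subsection{Relation to previous work}

The proofs in \cite{Zha08,Dub09,Zha10} couple two paths which grow toward each
other; see \cite{LY21} for a variant. The proof in \cite{MS16b} treats one force
point by showing that the reversed path has a conformal Markov property, which
requires a theory of flow lines conditioned to avoid the boundary and each other.
It then reaches two force points through a uniqueness theorem for bi-chordal
$\SLE$ \cite[Theorem~4.1]{MS16b}, proved with $\SLE$ duality and the ergodic
theory of a resampling chain. Our first two steps take the place of all of this.
Our third step is the closing argument of \cite[Section~7.2]{MS16b}. Force points
away from the seed, which are studied in \cite{MS16b,Zha19,Yu22}, are not
considered here.

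That conformal restriction can imply reversibility was first seen for
$\kappa=8/3$ in \cite{LSW03}; see also \cite{Wer05,WeWu13}. The work closest to
ours is that of Xie \cite{Xie26}, who proves that generalized restriction measures
are unique for every central charge $c\le1$, extending \cite{CG26,Cai26}, and
deduces the reversibility of $\SLE_\kappa(\rho)$ with a single force point. The
cancellation lemma below is \cite[Proposition~2.1]{Xie26}, and the idea of testing
a restriction measure against an $\SLE$ is also Xie's, who traces it to
\cite{LW00,Cai26}. Moments of Taylor coefficients were used earlier to identify
measures on loops in \cite{CP14,BJ24}. We include complete proofs of what we take
from \cite{Xie26}.

Two things are new here. First, Xie's test uses an infinite measure on
$\SLE_\kappa(\kappa-2)$ arcs, integrated over both endpoints and then reweighted
to have finite mass. We show that one ordinary $\SLE_\kappa$ with fixed endpoints
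suffices. Second, and more importantly, the argument of \cite{Xie26} stops at one
force point. We observe that cancellation also applies to a pair of flow lines,
and that this yields the second force point in a few lines, with no need for
bi-chordal uniqueness. The composition of uniformizing maps along flow lines was
used for another purpose, the computation of derivative moments, in \cite{AHS24}.

\subsection{Outline}

Section~\ref{sec::prelim} fixes notation and states the results that we quote.
The cancellation lemma is proved in Section~\ref{sec::cancel}. In
Section~\ref{sec::proof} we carry out the three steps above.

\section{Preliminaries}
\label{sec::prelim}

Throughout, $\kappa\in(0,4]$ is fixed and paths are considered modulo increasing
reparameterization.

\subsection{$\SLE_\kappa(\rho)$ processes}

For $\rho_1,\rho_2>-2$, an $\SLE_\kappa(\rho_1;\rho_2)$ in the upper half-plane
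$\h$ from $0$ to $\infty$ is the Loewner chain
$\partial_tg_t(z)=2/(g_t(z)-W_t)$ driven by the solution of
\[
dW_t=\sqrt\kappa\,dB_t+\sum_{i=1}^2\frac{\rho_i\,dt}{W_t-V^i_t},\qquad
dV^i_t=\frac{2\,dt}{V^i_t-W_t},\qquad V^1_t\le W_t\le V^2_t,
\]
with all three processes started from $0$. Almost surely, the chain is generated
by a continuous simple path in $\ol\h$ which tends to $\infty$, and this path does
not hit $(0,\infty)$ if $\rho_2\ge0$. See
\cite[Section~2, Theorem~1.3 and Remark~5.3]{MS16a}, and \cite{WaWu17} for
$\kappa=4$. We write $\mu_{\rho_1,\rho_2}$ for the law of the path; $\mu_{0,0}$ is
ordinary $\SLE_\kappa$. These laws are scale invariant, and they are carried to
other Jordan domains by conformal maps.

Let $\iota(z)=1/\ol z$. This anti-conformal involution of $\h$ exchanges $0$ and
$\infty$, preserves both half-lines, and fixes the unit semicircle pointwise. If
$\eta$ is a path from $0$ to $\infty$, we let $\eta^*$ be the time-reversal of
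$\iota(\eta)$, which is again a path from $0$ to $\infty$. We call a law
\emph{reversible} if it is invariant under $\eta\mapsto\eta^*$.

The map $\iota$ is the composition of $z\mapsto-\ol z$, which interchanges the two
weights, and the conformal map $z\mapsto-1/z$. So if
$\eta\sim\mu_{\rho_1,\rho_2}$, then $\iota(\eta)$ is an
$\SLE_\kappa(\rho_2;\rho_1)$ from $\infty$ to $0$. By conformal invariance,
Theorem~\ref{thm::main} is thus the statement that $\mu_{\rho_1,\rho_2}$ is
reversible. Its two formulations agree because a simple path from $x$ to $y$ is
determined by its range.

Let $\CX$ be the set of simple paths in $\ol\h$ from $0$ to $\infty$ which do not
hit $(0,\infty)$. For $\eta\in\CX$, let $D_\eta\subseteq\h$ be the Jordan domain
bounded by $\eta$ and $[0,\infty]$. Let $f_\eta\colon\h\to D_\eta$ be the conformal
map which fixes $0$, $1$ and $\infty$. It extends to a homeomorphism of the
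closures. For $\eta,\gamma\in\CX$ we write
\[
\eta\cdot\gamma=f_\eta(\gamma)\in\CX
\]
for the path obtained by drawing $\gamma$ to the right of $\eta$. Uniqueness of the
normalized conformal map gives $f_{\eta^*}=\iota\circ f_\eta\circ\iota$ and
\begin{equation}
\label{eqn::product}
f_{\eta\cdot\gamma}=f_\eta\circ f_\gamma,\qquad
(\eta\cdot\gamma)^*=\eta^*\cdot\gamma^*.
\end{equation}

\subsection{Conformal restriction}

A \emph{right hull} is a compact set $A=\ol{A\cap\h}$ such that $\h\setminus A$ is
simply connected and $A\cap\R\subseteq(0,\infty)$. A \emph{left hull} is the
mirror image of a right hull. For either kind, let
$\Phi_A\colon\h\setminus A\to\h$ be the conformal map with $\Phi_A(0)=0$ and
$\Phi_A(z)/z\to1$ as $z\to\infty$, and put $k(A)=\Phi_A'(0)\in(0,1]$. Let $m(K,K')$
be the mass, under the Brownian loop measure in $\h$ \cite{LW04}, of the loops
which hit both $K$ and $K'$. The loop measure is invariant under conformal maps
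and reflections. Also $\Phi_{\iota(A)}=k(A)\,\iota\circ\Phi_A\circ\iota$.
Therefore
\begin{equation}
\label{eqn::symmetry}
m(\iota(K),\iota(K'))=m(K,K'),\qquad k(\iota(A))=k(A).
\end{equation}
Set
\[
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},\qquad
\beta(\rho)=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}.
\]

\begin{proposition}
\label{prop::restriction}
Let $\rho\ge0$ and let $A$ be a right hull. Let $\mu^A_{\rho,0}$ be the law of an
$\SLE_\kappa(\rho;0)$ in $\h\setminus A$ from $0$ to $\infty$, that is, the image
of $\mu_{\rho,0}$ under $\Phi_A^{-1}$. Then
\begin{equation}
\label{eqn::restriction}
\one_{\{\eta\cap A=\emptyset\}}\,e^{\frac c2m(\eta,A)}\,\mu_{\rho,0}(d\eta)
=k(A)^{\beta(\rho)}\,\mu^A_{\rho,0}(d\eta).
\end{equation}
When $\rho=0$, the same holds for left hulls by mirror symmetry.
\end{proposition}

This goes back to \cite{LSW03} for $\rho=0$ and to \cite{Dub05} for general
$\rho$. For the form stated here see \cite[Proposition~3.1]{KL07},
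\cite[Lemma~4.3]{Wu20} and \cite[Section~6.2]{Qia21}. It comes from applying
Girsanov's theorem to an explicit local martingale of the forward Loewner flow.

\subsection{Pairs of flow lines}

The Gaussian free field enters only through the next statement. Note that if
$\eta'\in\CX$, then each component $U\ne D_{\eta'}$ of $\h\setminus\eta'$ is a
Jordan domain bounded by an arc of $\eta'$ and an interval of $[-\infty,0]$. We
write $p_U$ and $q_U$ for the first and last points of this arc.

\begin{proposition}
\label{prop::pair}
Fix $\rho_1,\rho_2>-2$ and $\rho_3\ge0$. Let
$\eta\sim\mu_{\rho_1,\rho_2+\rho_3+2}$ and $\gamma\sim\mu_{\rho_2,\rho_3}$ be
independent, and let $\eta'=\eta\cdot\gamma$.
\begin{enumerate}
\item[(i)] The law of $\eta'$ is $\mu_{\rho_1+\rho_2+2,\rho_3}$.
\item[(ii)] Given $\eta'$, for each component $U\ne D_{\eta'}$ of
$\h\setminus\eta'$, the part of $\eta$ in $\ol U$ is an
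$\SLE_\kappa(\rho_1;\rho_2)$ in $U$ from $p_U$ to $q_U$.
\end{enumerate}
\end{proposition}

For $\kappa<4$ this is \cite[Theorem~1.1 and Proposition~7.4]{MS16a}. To match the
notation there, put $\lambda=\pi/\sqrt\kappa$ and
$\chi=2/\sqrt\kappa-\sqrt\kappa/2$, and take the field with boundary values
$-\lambda(1+\rho_1)$ on $(-\infty,0)$ and $\lambda(3+\rho_2+\rho_3)$ on
$(0,\infty)$. Then $\eta$ and $\eta'$ are its flow lines from $0$ with angles $0$
and $-(\rho_2+2)\lambda/\chi$. For $\kappa=4$ they are the level lines of heights
$0$ and $-(\rho_2+2)\lambda$; see \cite[Section~2]{WaWu17}.

\section{Cancellation of random conformal maps}
\label{sec::cancel}

Let $\CS$ be the set of injective holomorphic maps $f$ from
$\C\setminus(-\infty,0]$ into itself which commute with complex conjugation and
satisfy $f(1)=1$ and $f'(1)>0$. It is closed under composition. By Schwarz
reflection, any conformal map from $\h$ into $\h$ which sends $(0,\infty)$ into
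$(0,\infty)$ and fixes $1$ can be viewed as an element of $\CS$. This applies in
particular to $f_\eta$ for $\eta\in\CX$.

An element of $\CS$ is determined by the real coefficients in its expansion
\[
f(1+z)=1+\sum_{n\ge1}a_n(f)z^n,
\]
and we give $\CS$ the $\sigma$-algebra that they generate. By the Schwarz-Pick
lemma, the elements of $\CS$ are uniformly bounded on $B(1,\frac12)$. Hence each
$a_n$ is a bounded function on $\CS$. For finite measures $\sigma,\nu$ on $\CS$,
we let $\sigma*\nu$ be the image of $\sigma\times\nu$ under
$(f,g)\mapsto f\circ g$.

\begin{lemma}[{cf.\ \cite[Proposition~2.1]{Xie26}}]
\label{lem::cancel}
Let $\sigma,\wt\sigma$ be finite measures on $\CS$ and let $\nu$ be a probability
measure on $\CS$. If $\sigma*\nu=\wt\sigma*\nu$, then $\sigma=\wt\sigma$.
\end{lemma}

\begin{proof}
Substituting one power series into the other gives
\[
a_n(f\circ g)=a_1(g)^n\,a_n(f)+\sum_{j<n}Q_{n,j}(g)\,a_j(f),
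\]
where each $Q_{n,j}(g)$ is a polynomial in $a_1(g),\dots,a_n(g)$. For a finite,
possibly empty, sequence $\ul n=(n_1,\dots,n_r)$ of positive integers, write
$a_{\ul n}=a_{n_1}\cdots a_{n_r}$ and $|\ul n|=n_1+\cdots+n_r$. Multiplying out, we
obtain
\begin{equation}
\label{eqn::triangular}
a_{\ul n}(f\circ g)=a_1(g)^{|\ul n|}\,a_{\ul n}(f)
+\sum_{|\ul j|<|\ul n|}Q_{\ul n,\ul j}(g)\,a_{\ul j}(f)
\end{equation}
for some bounded functions $Q_{\ul n,\ul j}$.

We claim that $\int a_{\ul n}\,d(\sigma-\wt\sigma)=0$ for all $\ul n$, and argue by
induction on $|\ul n|\ge0$. Integrate~\eqref{eqn::triangular} against
$(\sigma-\wt\sigma)(df)\,\nu(dg)$. The left side gives $0$ by hypothesis. The sum on
the right gives $0$ by induction (it is empty when $|\ul n|=0$). What remains is
\[
0=\int a_1^{|\ul n|}\,d\nu\;\int a_{\ul n}\,d(\sigma-\wt\sigma).
\]
The first factor is positive because $a_1>0$, and the claim follows. Since the
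$a_n$ are bounded, their joint moments determine their joint distribution. Thus
$\sigma=\wt\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm::main}}
\label{sec::proof}

We now show that $\mu_{\rho_1,\rho_2}$ is reversible, enlarging the set of weights
in three stages.

\subsection{One boundary force point; $\rho\ge0$}

\begin{lemma}
\label{lem::one}
For every $\rho\ge0$, the law $\mu_{\rho,0}$ is reversible.
\end{lemma}

\begin{proof}
Taking total masses in~\eqref{eqn::restriction}, we see that $\mu=\mu_{\rho,0}$
satisfies
\begin{equation}
\label{eqn::mass}
\int\one_{\{\eta\cap A=\emptyset\}}\,e^{\frac c2m(\eta,A)}\,\mu(d\eta)
=k(A)^{\beta(\rho)}\quad\text{for every right hull }A.
\end{equation}
The class of right hulls is preserved by $\iota$. So, by~\eqref{eqn::symmetry}, the
image of $\mu_{\rho,0}$ under $\eta\mapsto\eta^*$ satisfies~\eqref{eqn::mass} as
well. It therefore suffices to show that at most one probability measure $\mu$ on
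$\CX$ satisfies~\eqref{eqn::mass}.

Let $P$ be the law of an ordinary $\SLE_\kappa$ in $\h$ from $\frac12$ to $2$. For
a sample $\gamma$ of $P$, let $A_\gamma$ be the right hull bounded by $\gamma$ and
$[\frac12,2]$. We will use the conformal maps
\[
F_\eta\colon\h\to D_\eta\qquad\text{and}\qquad
G_\gamma\colon\h\to\operatorname{int}A_\gamma
\]
which send $(0,1,\infty)$ to $(\frac12,1,2)$. Both belong to $\CS$. Given $\mu$
satisfying~\eqref{eqn::mass}, define a measure on pairs of paths by
\[
\Theta(d\eta,d\gamma)=\one_{\{\eta\cap\gamma=\emptyset\}}\,
e^{\frac c2m(\eta,\gamma)}\,\mu(d\eta)\,P(d\gamma).
\]
We compute the distribution of $G_\gamma$ under $\Theta$ in two ways, using
Tonelli's theorem.

First fix $\gamma$. A path in $\ol\h$ can enter $A_\gamma$ from outside only
through $\gamma$. Hence $\eta$ avoids $\gamma$ exactly when it avoids $A_\gamma$,
and in that case $m(\eta,\gamma)=m(\eta,A_\gamma)$. By~\eqref{eqn::mass}, the
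marginal of $\gamma$ under $\Theta$ is $k(A_\gamma)^{\beta(\rho)}P(d\gamma)$. In
particular, the distribution of $G_\gamma$ does not depend on $\mu$.

Next fix $\eta$, and let $K_\eta$ be the closure of $\h\setminus D_\eta$. For the
same reason as above, $\gamma$ avoids $\eta$ exactly when it avoids $K_\eta$, and
then $m(\eta,\gamma)=m(K_\eta,\gamma)$. The M\"obius map $M(z)=(2z-1)/(2-z)$ takes
$P$ to $\mu_{0,0}$, and it takes $K_\eta\cup\{\infty\}$ to a left hull $L_\eta$.
Proposition~\ref{prop::restriction} with $\rho=0$ thus gives
\[
\one_{\{\eta\cap\gamma=\emptyset\}}\,e^{\frac c2m(\eta,\gamma)}\,P(d\gamma)
=w(\eta)\,P_\eta(d\gamma),\qquad w(\eta)=k(L_\eta)^{\beta(0)}\in(0,1],
\]
where $P_\eta$ is the law of an $\SLE_\kappa$ in $D_\eta$ from $\frac12$ to $2$. A
sample of $P_\eta$ is given by $\gamma=F_\eta(\gamma_0)$ with
$\gamma_0\sim\mu_{0,0}$, and then
\[
G_\gamma=F_\eta\circ f_{\gamma_0}.
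\]
So the distribution of $G_\gamma$ under $\Theta$ is $\sigma_\mu*\nu$, where
$\sigma_\mu$ is the image of the finite measure $w(\eta)\mu(d\eta)$ under
$\eta\mapsto F_\eta$ and $\nu$ is the law of $f_{\gamma_0}$.

Comparing the two computations, $\sigma_\mu*\nu$ is the same for all $\mu$ which
satisfy~\eqref{eqn::mass}. By Lemma~\ref{lem::cancel}, so is $\sigma_\mu$. Finally,
$\eta$ can be read off from the boundary values of $F_\eta$, and $w$ is positive
and does not depend on $\mu$. Hence $\sigma_\mu$ determines $\mu$.
\end{proof}

\subsection{Two boundary force points; $\rho_2\ge2$}

\begin{lemma}
\label{lem::two}
For every $\rho_1>-2$ and $\rho_2\ge2$, the law $\mu_{\rho_1,\rho_2}$ is
reversible.
\end{lemma}

\begin{proof}
Let $\eta\sim\mu_{\rho_1,\rho_2}$ and $\gamma\sim\mu_{\rho_2-2,0}$ be independent.
Proposition~\ref{prop::pair}(i), with the weights $(\rho_1,\rho_2-2,0)$, shows that
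$\eta\cdot\gamma\sim\mu_{\rho_1+\rho_2,0}$. Since $\rho_2-2\ge0$ and
$\rho_1+\rho_2>0$, the laws of both $\gamma$ and $\eta\cdot\gamma$ are reversible by
Lemma~\ref{lem::one}. Using~\eqref{eqn::product} and independence, we get
\[
\eta\cdot\gamma\eqd(\eta\cdot\gamma)^*=\eta^*\cdot\gamma^*\eqd\eta^*\cdot\gamma .
\]
Consequently $f_\eta\circ f_\gamma\eqd f_{\eta^*}\circ f_\gamma$.
Lemma~\ref{lem::cancel} gives $f_\eta\eqd f_{\eta^*}$, and so $\eta\eqd\eta^*$.
\end{proof}

\subsection{Two boundary force points; general weights}

It remains to remove the condition $\rho_2\ge2$. The path $\eta'$ below may touch
the negative axis, so there may be many components to its left. We select one of
them using a fixed point of $\iota$.

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Fix $\rho_1,\rho_2>-2$. Let $\eta\sim\mu_{\rho_1,\rho_2+4}$ and
$\gamma\sim\mu_{\rho_2,2}$ be independent, and let $\eta'=\eta\cdot\gamma$. This is
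the setting of Proposition~\ref{prop::pair} with $\rho_3=2$. Lemma~\ref{lem::two}
applies to both $\eta$ and $\gamma$, so~\eqref{eqn::product} implies that
\begin{equation}
\label{eqn::pair_symmetry}
(\eta^*,(\eta')^*)\eqd(\eta,\eta').
\end{equation}

The open set $\h\setminus\ol{D_{\eta'}}$ is almost surely non-empty, since $\eta'$
is not contained in $\R$. Hence there is a deterministic $z\in\h$ for which the
event $E=\{z\notin\ol{D_{\eta'}}\}$ has positive probability. By scale invariance we
may take $|z|=1$, so that $\iota(z)=z$. On $E$, let $U$ be the component of
$\h\setminus\eta'$ which contains $z$. Let $\psi\colon U\to\h$ be the conformal map
with $\psi(p_U)=0$, $\psi(q_U)=\infty$ and $|\psi(z)|=1$, and let $\zeta$ be the
image under $\psi$ of the part of $\eta$ in $\ol U$. Since $E$, $U$ and $\psi$ are
determined by $\eta'$, Proposition~\ref{prop::pair}(ii) shows that the conditional
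law of $\zeta$ given $E$ is $\mu_{\rho_1,\rho_2}$.

Now perform the same construction with $(\eta^*,(\eta')^*)$ in place of
$(\eta,\eta')$. The event $E$ is unchanged. The component $U$ becomes $\iota(U)$,
with first point $\iota(q_U)$ and last point $\iota(p_U)$. Therefore $\psi$ becomes
$\iota\circ\psi\circ\iota$, and $\zeta$ becomes $\zeta^*$.
By~\eqref{eqn::pair_symmetry}, the paths $\zeta$ and $\zeta^*$ have the same
conditional law given $E$. Thus $\mu_{\rho_1,\rho_2}$ is reversible.
\end{proof}

\begin{thebibliography}{WaWu17}

\bibitem[AHS24]{AHS24}
M.~Ang, N.~Holden, and X.~Sun.
Integrability of SLE via conformal welding of random surfaces.
\emph{Comm. Pure Appl. Math.}, 77, 2024.

\bibitem[BJ24]{BJ24}
G.~Baverez and A.~Jego.
The CFT of SLE loop measures and the Kontsevich--Suhov conjecture.
arXiv:2407.09080.

\bibitem[Cai26]{Cai26}
G.~Cai.
The Brownian loop-catcher.
arXiv:2607.18070.

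\bibitem[CG26]{CG26}
G.~Cai and Y.~Gao.
Uniqueness of generalized conformal restriction measures and
Malliavin--Kontsevich--Suhov measures for $c\in(0,1]$.
\emph{Ann. Probab.}, 54(4):2149--2172, 2026.

\bibitem[CP14]{CP14}
A.~Chavez and D.~Pickrell.
Werner's measure on self-avoiding loops and welding.
\emph{SIGMA}, 10, 2014.

\bibitem[Dub05]{Dub05}
J.~Dub\'edat.
$\SLE(\kappa,\rho)$ martingales and duality.
\emph{Ann. Probab.}, 33(1):223--243, 2005.

\bibitem[Dub09]{Dub09}
J.~Dub\'edat.
Duality of Schramm-Loewner evolutions.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42(5):697--724, 2009.

\bibitem[KL07]{KL07}
M.~J. Kozdron and G.~F. Lawler.
The configurational measure on mutually avoiding SLE paths.
In \emph{Universality and renormalization}, Fields Inst. Commun.~50.
Amer. Math. Soc., 2007.

\bibitem[LSW03]{LSW03}
G.~F. Lawler, O.~Schramm, and W.~Werner.
Conformal restriction: the chordal case.
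\emph{J. Amer. Math. Soc.}, 16(4):917--955, 2003.

\bibitem[LW00]{LW00}
G.~F. Lawler and W.~Werner.
Universality for conformally invariant intersection exponents.
\emph{J. Eur. Math. Soc.}, 2:291--328, 2000.

\bibitem[LW04]{LW04}
G.~F. Lawler and W.~Werner.
The Brownian loop soup.
\emph{Probab. Theory Related Fields}, 128:565--588, 2004.

\bibitem[LY21]{LY21}
G.~F. Lawler and S.~Yearwood.
A new proof of reversibility of $\SLE_\kappa$ for $\kappa\le4$.
arXiv:2111.06960.

\bibitem[MS16a]{MS16a}
J.~Miller and S.~Sheffield.
Imaginary geometry I: interacting SLEs.
\emph{Probab. Theory Related Fields}, 164:553--705, 2016. arXiv:1201.1496.

\bibitem[MS16b]{MS16b}
J.~Miller and S.~Sheffield.
Imaginary geometry II: reversibility of $\SLE_\kappa(\rho_1;\rho_2)$ for
$\kappa\in(0,4)$.
\emph{Ann. Probab.}, 44(3):1647--1722, 2016. arXiv:1201.1497.

\bibitem[Qia21]{Qia21}
W.~Qian.
Generalized disconnection exponents.
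\emph{Probab. Theory Related Fields}, 179:117--164, 2021.

\bibitem[Sch00]{Sch00}
O.~Schramm.
Scaling limits of loop-erased random walks and uniform spanning trees.
\emph{Israel J. Math.}, 118:221--288, 2000.

\bibitem[WaWu17]{WaWu17}
M.~Wang and H.~Wu.
Level lines of Gaussian free field I: zero-boundary GFF.
\emph{Stochastic Process. Appl.}, 127:1045--1124, 2017. arXiv:1412.3839.

\bibitem[Wer05]{Wer05}
W.~Werner.
Conformal restriction and related questions.
\emph{Probab. Surv.}, 2:145--190, 2005.

\bibitem[WeWu13]{WeWu13}
W.~Werner and H.~Wu.
From $\mathrm{CLE}(\kappa)$ to $\SLE(\kappa,\rho)$'s.
\emph{Electron. J. Probab.}, 18, no.~36, 2013.

\bibitem[Wu20]{Wu20}
H.~Wu.
Hypergeometric SLE: conformal Markov characterization and applications.
\emph{Comm. Math. Phys.}, 374:433--484, 2020.

\bibitem[Xie26]{Xie26}
Z.~Xie.
Uniqueness of generalized conformal restriction measures.
arXiv:2611.13809.

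\bibitem[Yu22]{Yu22}
P.~Yu.
Time-reversal of multiple-force-point chordal $\SLE_\kappa(\ul\rho)$.
arXiv:2211.04581.

\bibitem[Zha08]{Zha08}
D.~Zhan.
Reversibility of chordal SLE.
\emph{Ann. Probab.}, 36(4):1472--1494, 2008.

\bibitem[Zha10]{Zha10}
D.~Zhan.
Reversibility of some chordal $\SLE(\kappa;\rho)$ traces.
\emph{J. Stat. Phys.}, 139(6):1013--1032, 2010.

\bibitem[Zha19]{Zha19}
D.~Zhan.
Time-reversal of multiple-force-point $\SLE_\kappa(\ul\rho)$ with all force
points lying on the same side.
arXiv:1906.06005.

\end{thebibliography}

\end{document}
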